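\documentclass[11pt]{article}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathbb{M}}
\DeclareMathOperator{\osc}{osc}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\cf}{cf}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defin}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\begin{document}

\title{Oscillation of non-separable metric spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kechris, Pestov and Todorcevic asked whether a non-trivial topological group
can be oscillation stable. Hjorth ruled out the Polish groups: he proved that
for every non-trivial group of isometries of a complete separable metric space,
some orbit of pairs carries a uniformly continuous colouring which cannot be
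made nearly constant on a copy of that orbit.

We prove Hjorth's theorem for all complete uniformly convex spaces, with no
restriction on their size. In particular no non-trivial subgroup of the unitary
group of a Hilbert space, of any dimension, is oscillation stable. For arbitrary
complete metric spaces we prove it as soon as one non-trivial orbit has a
density which is not a singular cardinal of countable cofinality. The two
results are linked by an extension of the circumcentre theorem to infinite
cardinals. The question for arbitrary topological groups is not settled.
\end{abstract}

\section{Introduction and basic notions}

Let $\M:=(M;d)$ be a complete metric space and let $G$ be a group of isometries
of $\M$ onto itself. We denote by $\widehat G$ the closure of $G$ in $M^M$ for
pointwise convergence. This is a monoid of isometric embeddings of $\M$ into
itself. Finite powers of $M$ carry the maximum distance, and for a tuple
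$\bar a$ we write $[\bar a]$ for the closure of the orbit $G\bar a$. Each
$\rho\in\widehat G$ maps $P:=[\bar a]$ into itself, and we call $\rho P$ a
{\em copy} of $P$.

The set $P$ is {\em distorted} if there are a bounded uniformly continuous map
$f:P\rightarrow\R$ and an $\epsilon>0$ such that
\[
\osc(f,\rho P):=\sup f[\rho P]-\inf f[\rho P]\geq\epsilon
\quad\text{for all }\rho\in\widehat G .
\]
Otherwise it is {\em approximately indivisible}. We say that $G$
{\em oscillates} if $[a,ga]$ is distorted for some $a\in M$ and $g\in G$. Taking
for $g$ the identity, we see that $G$ oscillates whenever some $[a]$ is
distorted.

These notions are the metric counterparts of divisibility and indivisibility.
Delhomm\'e, Laflamme, Pouzet and Sauer \cite{DLPS} showed that the bounded
rational Urysohn space is divisible, whereas its completion is approximately
indivisible by a theorem of Nguyen Van Th\'e and Sauer \cite{NS}. The unit
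sphere of $\ell_2$ is distorted by the theorem of Odell and Schlumprecht
\cite{OS}. Thus both behaviours occur for points. For pairs, Hjorth
\cite{Hjorth} proved that {\em every non-trivial group of isometries of a
complete separable metric space oscillates}. A shorter proof is due to Melleray
\cite{Melleray}. Both proofs enumerate a dense set in type $\omega$ and count
finite families of balls.

We will show that separability can be dropped altogether if the space is
uniformly convex, and that for general spaces it can be replaced by a weak
condition on the density of a single orbit.

\subsection{Copies of orbits and oscillation stable groups}\label{basic}

A topological group $H$ is {\em oscillation stable} if for every bounded left
uniformly continuous map $F:H\rightarrow\R$ and every $\epsilon>0$, the left
completion of $H$, which is a semigroup, has a right ideal on which the
continuous extension of $F$ varies by less than $\epsilon$. The notion was
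introduced by Kechris, Pestov and Todorcevic \cite{KPT}; see also \cite{Pestov}.
It stands to the infinite Ramsey theorem as extreme amenability stands to the
finite one. They asked whether there is a non-trivial Hausdorff example.
Hjorth's theorem shows that there is no Polish one, and the general question is
recorded as open in \cite[Section 8]{Zucker}.

We need the following facts about a set $P:=[\bar a]$.

\begin{enumerate}
\item\label{several}
If $P$ is approximately indivisible, then for bounded uniformly continuous maps
$f_1,\dots,f_n$ and $\epsilon>0$ there is one $\rho\in\widehat G$ with
$\osc(f_i,\rho P)<\epsilon$ for all $i$. Indeed, choose $\rho_1$ for $f_1$, then
$\rho_2$ for $f_2\circ\rho_1$, and so on, and set $\rho:=\rho_1\cdots\rho_n$.

\item\label{twovalues}
If $P$ is distorted, then some uniformly continuous map from $P$ to $[0,1]$
takes both values $0$ and $1$ on $\rho G\bar a$ for every $\rho\in\widehat G$.
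This is the form in which Hjorth states his conclusion. To obtain it, let $f$
witness the distortion and set $w:=\inf_\rho\osc(f,\rho P)$. Choose $\rho_0$
with $\osc(f,\rho_0P)<4w/3$ and set $u:=\inf f[\rho_0P]$. On each set
$\rho G\bar a$ the map $f\circ\rho_0$ takes a value below $u+w/3$ and a value
above $u+2w/3$. Compose it with a piecewise linear map.

\item\label{transfer}
If $G$ is the image of an oscillation stable group $H$ acting continuously on
$\M$ by isometries, then $P$ is approximately indivisible. Indeed, given $f$,
the map $F(h):=f(h\bar a)$ is left uniformly continuous. An element $s$ of the
left completion is the limit of a left Cauchy net in $H$. This net converges
pointwise on $M$ to some $\rho\in\widehat G$, and the extension of $F$ takes the
value $f(\rho h\bar a)$ at $sh$, for every $h\in H$. It suffices to take $s$ in
the right ideal given by the definition.
\end{enumerate}

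\subsection{Covering numbers of orbits}

For $a\in M$ and $r\geq0$ let $N(a,r)$ be the least cardinality of a family of
closed balls of radius $r$, with centres in $M$, which covers $Ga$. For an
infinite cardinal $\kappa$ set
\[
R_\kappa(a):=\inf\{r : N(a,r)\leq\kappa\}.
\]
If one orbit is bounded then all of them are. In that case $R_\kappa$ is finite,
is constant on each orbit, and satisfies $|R_\kappa(a)-R_\kappa(b)|\leq d(a,b)$.
Its set of zeros is
\[
M_\kappa:=\{b\in M : Gb\text{ has density at most }\kappa\},
\]
the {\em density} of a space being the least cardinality of a dense subset. If
$Ga$ is not totally bounded, its density is $\sup_{n\geq1}N(a,1/n)$.

\subsection{Oscillation beyond the separable case}

The results, all proved in ZFC, are the following.

\medskip\noindent $\bullet$
$G$ oscillates if $N(a,r)$ and $N(a,100r)$ are the same infinite cardinal for
some $a\in M$ and $r>0$ (Theorem~\ref{thm:plateau}).

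\medskip\noindent $\bullet$
$G$ oscillates if it has an orbit with more than one point whose density is not
a singular cardinal of countable cofinality (Theorem~\ref{thm:density}).
Hjorth's theorem is the case of countable density. All regular cardinals and all
cardinals $2^\kappa$ are covered as well.

\medskip\noindent $\bullet$
If $\M$ is uniformly convex and the orbits are bounded, then
$R_\kappa(a)=d(a,M_\kappa)$ for every infinite $\kappa$
(Theorem~\ref{thm:centre}).

\medskip\noindent $\bullet$
If $\M$ is uniformly convex, then every non-trivial $G$ oscillates
(Theorem~\ref{thm:convex}). Hence an oscillation stable group has no non-trivial
continuous isometric action on a Hilbert space, a superreflexive Banach space or
a complete CAT(0) space (Corollary~\ref{cor:groups}).

\medskip\noindent $\bullet$
This falls short of a full answer to the question of Kechris, Pestov and
Todorcevic. Remark~\ref{rem:open} describes the case which is left.

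\section{Oscillation of metric spaces}

We begin with two elementary causes of distortion. The first is a uniformly
continuous version of the theorem of \cite{DLPS} that unbounded spaces are
divisible.

\begin{lem}\label{lem:bounded}
If $[a]$ is approximately indivisible then $Ga$ is bounded.
\end{lem}

\begin{proof}
Otherwise choose $a_n\in Ga$ such that the numbers $t_n:=d(a,a_n)$ satisfy
$t_{n+1}>t_n+2n+2$. There is a $1$-Lipschitz map $\theta:\R\rightarrow[0,1]$
which is equal on $[t_n-n,t_n+n]$ to $0$ for even $n$ and to $1$ for odd $n$.
Set $f(x):=\theta(d(a,x))$. If $\rho\in\widehat G$ and $n\geq d(a,\rho a)$, then
$|d(a,\rho a_n)-t_n|\leq n$. Hence $f$ takes the values $0$ and $1$ on every
copy of $[a]$.
\end{proof}

\begin{lem}\label{lem:finite}
If $[a]$ is approximately indivisible and $2r<\diam(Ga)$ then $N(a,r)$ is
infinite.
\end{lem}

\begin{proof}
Suppose that the closed balls of radius $r$ with centres $z_1,\dots,z_n$ cover
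$Ga$. They also cover $[a]$. Given $\epsilon>0$, apply Point~\ref{several} of
Section~\ref{basic} to the maps $x\mapsto d(x,z_i)$. The resulting copy lies in
a ball of radius $r+\epsilon$, so $\diam(Ga)\leq2r+2\epsilon$. This is false
for small $\epsilon$.
\end{proof}

Sierpi\'nski's colouring compares the two members of a pair in a well-ordering.
A metric form of it, for an enumeration of type $\omega$, is used in
\cite{Hjorth,Melleray}. The next lemma gives a form which works for any length.
In place of a counting argument it uses the fact that the points $g^{-n}a$
cannot yield a decreasing sequence of ordinals.

\begin{lem}\label{lem:chain}
Let $a\in M$ and $g\in G$ be such that $P:=[a,ga]$ is approximately indivisible.
Let $(\varphi_\alpha)_{\alpha<\kappa}$ be a sequence of $1$-Lipschitz maps from
$M$ to an interval $[0,c]$ with $\varphi_\beta\leq\varphi_\alpha$ whenever
$\alpha\leq\beta$. Then for every $\epsilon>0$ there is some
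$\rho\in\widehat G$ such that
\[
\varphi_\alpha(y)\leq\varphi_\alpha(x)+\epsilon
\quad\text{for all }(x,y)\in\rho P\text{ and all }\alpha<\kappa .
\]
\end{lem}

\begin{proof}
Let $T$ be the finite set of integer multiples of $\epsilon/4$ in $[0,c]$. For
$t\in T$ define a bounded $1$-Lipschitz map on $P$ by
\[
f_t(x,y):=\sup_{\alpha<\kappa}\
\min\{t-\varphi_\alpha(x),\ \varphi_\alpha(y)-t\}.
\]
By Point~\ref{several} of Section~\ref{basic} there is some $\rho$ with
$\osc(f_t,\rho P)<\epsilon/4$ for all $t\in T$.

{\bf Claim.} Each $f_t$ takes a value $\leq0$ on $\rho P$.

Indeed, let $\tau(x)$ be the least $\alpha$ with $\varphi_\alpha(x)\leq t$, and
set $\tau(x):=\kappa$ if there is none. If $f_t(x,y)>0$ then
$\varphi_\alpha(x)<t<\varphi_\alpha(y)$ for some $\alpha$, and therefore
$\tau(x)\leq\alpha<\tau(y)$. Set $x_n:=\rho g^{-n}a$. All the pairs
$(x_{n+1},x_n)=\rho g^{-n-1}(a,ga)$ belong to $\rho P$. If $f_t$ were positive
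on $\rho P$, we would get $\tau(x_0)>\tau(x_1)>\cdots$, which is impossible.

It follows that $f_t<\epsilon/4$ on $\rho P$ for all $t\in T$. Suppose that
$\varphi_\alpha(y)>\varphi_\alpha(x)+\epsilon$ for some $(x,y)\in\rho P$. Then
some $t\in T$ lies strictly between $\varphi_\alpha(x)+\epsilon/4$ and
$\varphi_\alpha(y)-\epsilon/4$. This gives $f_t(x,y)>\epsilon/4$, a
contradiction.
\end{proof}

\begin{defin}
Given $a\in M$ and $t\geq0$, set $U_t:=\{u\in G : d(a,ua)\leq t\}$.
\end{defin}

We have $U_t^{-1}=U_t$ and $U_sU_t\subseteq U_{s+t}$. Moreover $g'\in gU_t$ if
and only if $d(ga,g'a)\leq t$.

\begin{lem}\label{lem:small}
Let $a\in M$ be such that $[a,ga]$ is approximately indivisible for every
$g\in G$. Let $\kappa$ be an infinite cardinal, $\delta>0$, and
$(h_\alpha)_{\alpha<\kappa}$ a sequence in $G$ such that each point of $[a]$ is
at distance less than $\delta$ from some $h_\alpha a$. Then for every $g\in G$
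there is a cardinal $\mu(g)<\kappa$ with the following property: for each
$t\leq17\delta$ there is a set $Z\subseteq G$ such that
\[
|Z|\leq\mu(g)\quad\text{and}\quad U_t\,g\subseteq Z\,U_{2t+4\delta}.
\]
\end{lem}

\begin{proof}
Apply Lemma~\ref{lem:chain} with $\epsilon:=\delta$ and
\[
\varphi_\alpha(x):=\min\Bigl\{20\delta,\
\inf_{\beta\leq\alpha}d(x,h_\beta a)\Bigr\}.
\]
Let $\rho$ be the resulting embedding. Choose $\alpha$ with
$d(\rho a,h_\alpha a)<\delta$ and set $\mu(g):=|\alpha+1|$.

Let $u\in U_t$. Then $\varphi_\alpha(\rho ua)<t+\delta$. Since
$(\rho ua,\rho uga)\in\rho[a,ga]$, we get
$\varphi_\alpha(\rho uga)<t+2\delta<20\delta$. Thus there is some
$\beta(u)\leq\alpha$ with $d(\rho uga,h_{\beta(u)}a)<t+2\delta$. As $\rho$ is
isometric, $\beta(u)=\beta(u')$ implies $d(uga,u'ga)<2t+4\delta$. For each value
of the map $\beta$ pick one $u$ at which it is taken, and let $Z$ consist of the
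corresponding elements $ug$.
\end{proof}

The construction in the next proof follows, for $\kappa=\omega$, that of Hjorth
as presented in \cite[Case II]{Melleray}. For singular $\kappa$, a union of
fewer than $\kappa$ sets of size less than $\kappa$ may have size $\kappa$. We
therefore treat many of the $h_\alpha$ at once, in a recursion of length
$\cf\kappa$.

\begin{thm}\label{thm:plateau}
Let $a\in M$ and $r>0$. If $N(a,r)=N(a,100r)$ and this cardinal is infinite,
then $[a,ga]$ is distorted for some $g\in G$.
\end{thm}

\begin{proof}
Assume for a contradiction that every $[a,ga]$, and in particular $[a]$, is
approximately indivisible. Set $\kappa:=N(a,r)$, $\delta:=5r/2$ and
$U:=U_\delta$. Cover $Ga$ by $\kappa$ balls of radius $r$, each meeting $Ga$,
and pick a point $h_\alpha a$ in each of them. Every point of $[a]$ is then at
distance less than $\delta$ from some $h_\alpha a$, so Lemma~\ref{lem:small}
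provides cardinals $\mu(g)<\kappa$ for $g\in G$. Since $39\delta<100r$, we have
\begin{equation}\label{eq:large}
G\neq Z\,U_{39\delta}\quad\text{whenever }|Z|<\kappa .
\end{equation}

Call a subset $E$ of $G$ {\em light} if there is a cardinal $\mu<\kappa$ such
that $|E|\leq\mu$ and $\mu(g),\mu(g^{-1})\leq\mu$ for all $g\in E$. Singletons
are light, and a union of fewer than $\cf\kappa$ light sets is light.

{\bf Claim 1.} If $E$ is light then $UE^{-1}EUEU\neq G$.

Indeed, let $\mu$ witness that $E$ is light and let $g_1,g_2,g_3\in E$. By
Lemma~\ref{lem:small} there are sets $Z_1,Z_2,Z_3$ of cardinality at most $\mu$
such that
\[
U_\delta\,g_1^{-1}\subseteq Z_1U_{6\delta},\qquad
U_{6\delta}\,g_2\subseteq Z_2U_{16\delta},\qquad
U_{17\delta}\,g_3\subseteq Z_3U_{38\delta}.
\]
Therefore
\[
Ug_1^{-1}g_2Ug_3U\subseteq Z_1U_{6\delta}\,g_2Ug_3U
\subseteq Z_1Z_2U_{17\delta}\,g_3U\subseteq Z_1Z_2Z_3U_{39\delta}.
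\]
Taking the union over all triples, we get $UE^{-1}EUEU\subseteq ZU_{39\delta}$
with $|Z|\leq\mu^6<\kappa$. The claim follows from \eqref{eq:large}.

Let $(\gamma_i)_{i<\cf\kappa}$ be an increasing sequence of ordinals cofinal in
$\kappa$, and set
\[
D_i:=\{h_\alpha : \alpha<\gamma_i,\ \mu(h_\alpha)<\gamma_i,\
\mu(h_\alpha^{-1})<\gamma_i\}.
\]
These sets are light, they increase with $i$, and each $h_\alpha$ belongs to one
of them. We define $y_i\in G$ for $i<\cf\kappa$ by recursion. The set
$E_i:=D_i\cup\{y_j : j<i\}$ is light, so by Claim 1 we may choose
\[
y_i\notin UE_i^{-1}E_iUE_iU .
\]
Let $A_i$ be the closure in $M$ of the set $D_iUy_i\,a$.

{\bf Claim 2.} If $j<i$, $x\in A_i$ and $x'\in A_j$, then $d(x,x')\geq\delta$.

Otherwise there are $h\in D_i$, $h'\in D_j$ and $u,u'\in U$ such that
$d(huy_ia,h'u'y_ja)\leq\delta$. This means that $huy_i\in h'u'y_jU$. Hence
$y_i\in Uh^{-1}h'Uy_jU$ with $h,h',y_j\in E_i$, contrary to the choice of $y_i$.

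{\bf Claim 3.} For every $\rho\in\widehat G$ we have $\rho y_ia\in A_i$ for all
sufficiently large $i$.

Indeed, choose $\alpha$ with $d(\rho a,h_\alpha a)<\delta$, and let $i$ be so
large that $h_\alpha\in D_i$. If $g\in G$ is close enough to $\rho$ at the point
$a$, then $g\in h_\alpha U$ and so $gy_ia\in A_i$. Such a $g$ can also be taken
arbitrarily close to $\rho$ at the point $y_ia$. Since $A_i$ is closed, the
claim follows.

Let $A$ be the union of the sets $A_i$ over all even ordinals $i<\cf\kappa$, and
set $f(x):=\min\{\delta,d(x,A)\}$. Then $f=0$ on $A_i$ for even $i$ and, by
Claim 2, $f=\delta$ on $A_i$ for odd $i$. By Claim 3, $f$ takes both values on
every copy of $[a]$. Thus $[a]$ is distorted, a contradiction.
\end{proof}

\begin{thm}\label{thm:density}
Suppose that $G$ does not oscillate, and let $Ga$ be an orbit with more than one
point. Then the density $\lambda$ of $Ga$ is a singular cardinal of countable
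cofinality, and $N(a,r)<\lambda$ for all $r>0$.
\end{thm}

\begin{proof}
Choose $r_0>0$ with $2r_0<\diam(Ga)$ and set $\kappa_n:=N(a,100^{-n}r_0)$. These
cardinals are infinite by Lemma~\ref{lem:finite}, and they increase strictly by
Theorem~\ref{thm:plateau}. Their supremum is $\lambda$.
\end{proof}

Together with Point~\ref{twovalues} of Section~\ref{basic}, this contains
Hjorth's theorem. The following example shows that Theorem~\ref{thm:plateau}
need not apply to a given orbit, even in a Hilbert space.

\begin{example}\label{ex:hilbert}
Let $\M$ be the Hilbert space with orthonormal basis
$\{e_{n,\xi} : n<\omega,\ \xi<\omega_n\}$. Let $G$ be the product of the
symmetric groups of the sets $\omega_n$, acting by permutation of the basis, and
let $a:=\sum_n2^{-n}e_{n,0}$. Truncating the points of $Ga$ after the term of
index $n$ gives $\aleph_n$ centres for a cover by balls of radius
$2^{-n}/\sqrt3$. No smaller radius is possible with $\aleph_n$ centres, because
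the later terms of a point of $Ga$ can avoid the supports of all the centres.
Hence $R_{\aleph_n}(a)=2^{-n}/\sqrt3$, and for small $r$ the cardinal $N(a,r)$
increases each time $r$ is halved.
\end{example}

In this example Theorem~\ref{thm:plateau} does apply to the orbits of the
truncations of $a$. In the next section we show that in a uniformly convex space
such truncations exist for every group with bounded orbits.

\section{Oscillation of uniformly convex spaces}

\begin{defin}\label{defin:convex}
The space $\M$ is {\em uniformly convex} if there is a map
$m:M\times M\rightarrow M$ with the following property. For all $\epsilon>0$ and
$L>0$ there is some $\gamma>0$ such that, for all $x,p,q\in M$ and $t\leq L$,
\[
d(x,p)\leq t,\quad d(x,q)\leq t,\quad d(p,q)\geq\epsilon
\quad\Longrightarrow\quad d(x,m(p,q))\leq t-\gamma .
\]
\end{defin}

We do not require that $\M$ be geodesic, nor that $m$ commute with isometries.

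\begin{example}
In both examples $m(p,q)$ is the midpoint of $p$ and $q$. We may assume that
$\epsilon\leq2t\leq 2L$, since otherwise the implication is vacuous.
\begin{enumerate}
\item Let $\M$ be a closed convex subset of a uniformly convex Banach space with
modulus of convexity $\Delta$. Then
$d(x,m(p,q))\leq t-t\Delta(\epsilon/t)$, so
$\gamma:=\frac{\epsilon}{2}\Delta(\epsilon/L)$ will do. This includes all
Hilbert spaces and all $L_p$-spaces with $1<p<\infty$.
\item Let $\M$ be a complete CAT(0) space. Comparison with the Euclidean plane
gives $d(x,m(p,q))^2\leq t^2-\epsilon^2/4$ (see \cite{BH}), so
$\gamma:=\epsilon^2/(8L)$ will do.
\end{enumerate}
\end{example}

In these spaces a bounded orbit has a unique circumcentre, which is therefore a
fixed point; see \cite[II.2]{BH}. The next lemma concerns covers by $\kappa$
balls instead of one. It ends with the usual midpoint argument for circumcentres
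and for Edelstein's asymptotic centres \cite{Edelstein}. An optimal set of
$\kappa$ centres is far from unique, so we first have to single out a centre
which no choice of $\kappa$ other points can improve upon.

\begin{lem}\label{lem:centre}
Suppose that $\M$ is uniformly convex and that $Ga$ is bounded. For every
infinite cardinal $\kappa$ and every $\epsilon>0$ there is some $b\in M$ such
that
\[
d(a,b)<R_\kappa(a)+\epsilon\quad\text{and}\quad R_\kappa(b)\leq\epsilon .
\]
\end{lem}

\begin{proof}
Set $R:=R_\kappa(a)$. Collecting the centres of covers by balls of radius
$R+1/n$ for all $n\geq1$, we obtain a set $C\subseteq M$ such that
$|C|\leq\kappa$ and $d(x,C)\leq R$ for all $x\in Ga$. Let $\gamma$ be given by
Definition~\ref{defin:convex} for $\epsilon$ and $L:=R+1$, and fix $\eta$ with
$0<\eta<\min\{1,\epsilon,\gamma/2\}$.

For $Z\subseteq M$ with $|Z|\leq\kappa$, let $K(Z)$ be the set of all $p\in C$
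for which there is some $x\in Ga$ with
\begin{equation}\label{eq:generic}
d(x,p)<R+\eta\quad\text{and}\quad d(x,z)>R-\eta\ \text{ for all }z\in Z .
\end{equation}
By the definition of $R$, some $x\in Ga$ satisfies the second condition. By the
choice of $C$, this $x$ satisfies the first condition for some $p\in C$. Thus
$K(Z)\neq\emptyset$. Clearly $Z\subseteq Z'$ implies $K(Z')\subseteq K(Z)$.

{\bf Claim 1.} Some $p\in C$ belongs to all the sets $K(Z)$.

Otherwise choose for each $p\in C$ a set $Z_p$ with $p\notin K(Z_p)$. The union
$Z$ of these sets has cardinality at most $\kappa$, and $K(Z)=\emptyset$, a
contradiction.

Fix such a point $p$.

{\bf Claim 2.} For every $g\in G$ there is some $c\in C$ with
$d(gp,c)<\epsilon$.

Indeed, set $Z:=\{m(p,g^{-1}c) : c\in C\}$ and let $x\in Ga$ satisfy
\eqref{eq:generic} for $p$ and $Z$. Since $gx\in Ga$, there is some $c\in C$
with $d(x,g^{-1}c)=d(gx,c)<R+\eta$. If $d(p,g^{-1}c)\geq\epsilon$, then
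\[
d\bigl(x,m(p,g^{-1}c)\bigr)\leq R+\eta-\gamma<R-\eta ,
\]
which contradicts \eqref{eq:generic}. Hence $d(gp,c)=d(p,g^{-1}c)<\epsilon$.

By Claim 2, $R_\kappa(p)\leq\epsilon$. By \eqref{eq:generic}, there is some
$h\in G$ with $d(ha,p)<R+\epsilon$. Set $b:=h^{-1}p$.
\end{proof}

\begin{thm}\label{thm:centre}
Let $G$ be a group of isometries, with bounded orbits, of a complete uniformly
convex space $\M$. Then for every infinite cardinal $\kappa$ and every $a\in M$,
\[
R_\kappa(a)=d(a,M_\kappa).
\]
\end{thm}

\begin{proof}
The map $R_\kappa$ is $1$-Lipschitz and vanishes on $M_\kappa$, so
$R_\kappa(a)\leq d(a,M_\kappa)$. For the converse, let $\epsilon>0$ and set
$\epsilon_n:=2^{-n}\epsilon$. Starting with $b_0:=a$, use
Lemma~\ref{lem:centre} to choose points $b_{n+1}$ such that
\[
d(b_n,b_{n+1})<R_\kappa(b_n)+\epsilon_n\quad\text{and}\quad
R_\kappa(b_{n+1})\leq\epsilon_n .
\]
Then $\sum_nd(b_n,b_{n+1})\leq R_\kappa(a)+4\epsilon$. Hence the sequence
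converges to a point $b$ with $d(a,b)\leq R_\kappa(a)+4\epsilon$ and
$R_\kappa(b)=0$, that is $b\in M_\kappa$.
\end{proof}

\begin{thm}\label{thm:convex}
Every non-trivial group $G$ of isometries of a complete uniformly convex space
$\M$ oscillates. That is, there are $b\in M$, $g\in G$ and a uniformly
continuous map $f:[b,gb]\rightarrow[0,1]$ which takes both values $0$ and $1$ on
the set $\{(\rho hb,\rho hgb) : h\in G\}$ for every $\rho\in\widehat G$.
\end{thm}

\begin{proof}
Assume that $G$ does not oscillate. The orbits are bounded by
Lemma~\ref{lem:bounded}. Among the points which are not fixed by $G$, choose a
point $b$ whose orbit has the least possible density $\lambda$. Choose $r>0$
with $2r<\diam(Gb)$ and set $\kappa:=N(b,r)$. Then $\kappa$ is infinite by
Lemma~\ref{lem:finite}, and $\kappa<\lambda$ by Theorem~\ref{thm:density}.

Since $R_\kappa(b)\leq r$, Theorem~\ref{thm:centre} gives a point
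$c\in M_\kappa$ with $2d(b,c)<\diam(Gb)$. The orbit of $c$ has density less than
$\lambda$, so $c$ is fixed by $G$. But then every point of $Gb$ is at distance
$d(b,c)$ from $c$, and $\diam(Gb)\leq2d(b,c)$, a contradiction. The second
assertion follows from Point~\ref{twovalues} of Section~\ref{basic}.
\end{proof}

\begin{cor}\label{cor:superreflexive}
Every non-trivial group of isometries of a superreflexive Banach space
oscillates.
\end{cor}

\begin{proof}
Regard the space as a real one. By the Mazur--Ulam theorem the members of $G$
are affine, and their linear parts form a group of linear isometries. By
\cite[Proposition 2.3]{BFGM}, a uniformly bounded group of linear operators on a
superreflexive space preserves an equivalent uniformly convex norm. Passing to
this norm changes neither $\widehat G$ nor the uniformly continuous maps, and
Theorem~\ref{thm:convex} applies.
\end{proof}

\subsection{The case of topological groups}

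We now return to the question of Kechris, Pestov and Todorcevic. Recall that a
metric space $(M;d)$ has {\em negative type} if $(M;\sqrt d)$ embeds
isometrically into a Hilbert space. Every subset of an $L_1$-space has negative
type.

\begin{cor}\label{cor:groups}
Let $H$ be an oscillation stable topological group acting continuously by
isometries on a metric space.
\begin{enumerate}
\item Each orbit is either a single point or has as its density a singular
cardinal of countable cofinality. In the second case, each uniformly discrete
subset of the orbit has cardinality less than this density.
\item The action is trivial if the space is complete and uniformly convex, or is
a superreflexive Banach space, or has negative type.
\end{enumerate}
In particular every strongly continuous unitary representation of $H$ is
trivial.
\end{cor}

\begin{proof}
The action extends continuously to the completion of the space. There the image
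of $H$ does not oscillate, by Point~\ref{transfer} of Section~\ref{basic}.
Item~1 follows from Theorem~\ref{thm:density}, since a subset of $Ha$ whose
points are at mutual distances greater than $2r$ has at most $N(a,r)$ elements.

The first two cases of Item~2 follow from Theorem~\ref{thm:convex} and
Corollary~\ref{cor:superreflexive}. In the third case, identify $(M;\sqrt d)$
with a subset of a real Hilbert space. Each isometry of this subset extends
uniquely to an affine isometry of its closed affine span. This gives an action
of $H$ on the span, which is continuous because the finite affine combinations
of points of $M$ are dense in it. By the first case this action is trivial.
\end{proof}

\begin{cor}
Let $\M$ be a Hilbert space, an $L_p$-space with $1\leq p<\infty$, a
superreflexive Banach space or a complete CAT(0) space, of any density. Then no
non-trivial group of isometries of $\M$, with the topology of pointwise
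convergence, is oscillation stable.
\end{cor}

\begin{remark}\label{rem:open}
A non-trivial Hausdorff group carries a non-zero continuous left-invariant
pseudometric, and hence acts non-trivially on some metric space. If the group is
oscillation stable, then the covering numbers of every non-trivial orbit, in
every such action, must keep increasing as the radius tends to $0$, as they do
in Example~\ref{ex:hilbert}. Theorem~\ref{thm:centre} shows that this cannot
happen to all the non-trivial orbits of a uniformly convex space. We do not know
whether an oscillation stable group can behave in this way on other spaces.
\end{remark}

\end{document}
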